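\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Scattering lengths in a mixture of spin-1 and spin-2 Bose-Einstein condensates:\\ an exact identity and a one-percent determination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin-dependent interaction between spin-1 and spin-2 condensates of $^{87}$Rb is usually described by two differences of scattering lengths, which have been measured to about $10\%$ relative to an uncertain reference.
We show that exchange symmetry makes the two differences equal for arbitrary singlet and triplet potentials.
Their common value is obtained analytically from published microwave spectra of the Rb$_2$ dimer as $a_3^{(1,2)}-a_2^{(1,2)}=a_1^{(1,2)}-a_2^{(1,2)}=1.87(2)$ Bohr radii.
This result is about ten times more precise than the best previous determination and requires no calibration of the atomic density.
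It accounts, with no adjustable parameter, for the observed dephasing time of a spin-1 condensate immersed in a spin-2 condensate.
\end{abstract}

\maketitle

The magnetism of a spinor Bose-Einstein condensate (BEC) is governed by small differences between $s$-wave scattering lengths \cite{Kawaguchi12,Kurn13}.
When both hyperfine spins $f=1$ and $2$ of $^{87}$Rb are populated, the intra-spin scattering lengths $a_{\cal F}^{(f,f)}$ are joined by three inter-spin ones, $a_{\cal F}^{(1,2)}$, where ${\cal F}=1,2,3$ is the total spin of the colliding pair.
Their differences select the ground state of the mixture \cite{Irikura18}, affect its phase separation \cite{Le24}, and enter the description of BEC comagnetometers \cite{Gomez20,Zhou26}.

These differences were first extracted by Eto {\it et al.} \cite{Eto}, who observed that a spin-2 BEC makes the Larmor precession of a spin-1 BEC collapse and revive.
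Their preprint gave $a_3^{(1,2)}-a_2^{(1,2)}=1.8a_B$ and $a_1^{(1,2)}-a_2^{(1,2)}=2.3a_B$, where $a_B$ is the Bohr radius; the published values are about $2.5a_B$ and $3.1a_B$.
The most precise determination is that of Gomez {\it et al.} \cite{Gomez19}, who found the two differences to be $-1.27(15)$ and $-1.31(13)$ times $a_2^{(1,1)}-a_0^{(1,1)}$.
However, this reference is itself uncertain: it is $-1.07(9)a_B$ in a lattice experiment \cite{Widera06} and $-1.4a_B$ in a coupled-channel analysis \cite{Kempen}.
Both determinations treated the two inter-spin differences as independent.

In this Letter, we prove that there is only one such difference, and we determine it to $1\%$.
For this purpose we use the spectrum of the least-bound dimer measured by Maury {\it et al.} \cite{Maury}.
Inferring scattering lengths from weakly bound levels is a standard approach \cite{Kempen,Gao98}.
The difficulty here is that the required accuracy is $2\times10^{-4}$ of the scattering lengths themselves, so that the $r^{-8}$ dispersion term and the coupling to a closed hyperfine channel must both be evaluated.
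We do this analytically, and then apply the result to the dephasing and rephasing dynamics.
All experimental inputs are taken from the literature.

We first derive the identity.
Consider two identical bosonic alkali atoms of mass $M$, with electron spins $\bm s_{1,2}$ and nuclear spins $\bm i_{1,2}$ of half-integer magnitude $I$.
At zero magnetic field, their $s$-wave Hamiltonian is
\begin{equation}
H=-\frac{\hbar^2}{M}\partial_r^2+V_T+(V_S-V_T)P_S+H_{\rm hf},
\label{H}
\end{equation}
where $V_S(r)$ and $V_T(r)$ are the singlet and triplet potentials, $P_S=1/4-\bm s_1\cdot\bm s_2$, and $H_{\rm hf}=A(\bm s_1\cdot\bm i_1+\bm s_2\cdot\bm i_2)$.
The magnetic dipole interaction has no diagonal $s$-wave element.
As usual, it is regarded as a separate term, and its second-order effect is neglected.

The spin state in an $s$ wave is symmetric under exchange of the atoms.
A state with total electron spin $S$ and total nuclear spin $I_t$ has exchange parity
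\[
(-1)^{1-S}(-1)^{2I-I_t}=(-1)^{S+I_t}.
\]
A symmetric state with $S=0$ therefore has even ${\cal F}=I_t$.
Since $P_S$ conserves ${\cal F}$ and the exchange parity, it annihilates every symmetric state with odd ${\cal F}$.
Now the pair of hyperfine spins $(I-1/2,I+1/2)$ has one symmetric multiplet for each ${\cal F}=1,\dots,2I$, and all of these are eigenstates of $H_{\rm hf}$ with eigenvalue $-A/2$.
The odd multiplets thus decouple from all other channels, and on each of them
$H=-(\hbar^2/M)\partial_r^2+V_T-A/2$.
Hence every odd channel has exactly the triplet scattering length $a_T$ and has no spin-exchange loss.
This halves the number of spin-dependent inter-spin parameters, from $2I-1$ to $I-1/2$.
For $I=3/2$,
\begin{equation}
a_1^{(1,2)}=a_3^{(1,2)}=a_T,\qquad a_2^{(1,2)}\equiv a_T-\delta .
\label{identity}
\end{equation}
The first equality also holds if $A$ depends on $r$.

The corresponding degeneracy of the ${\cal F}=1$ and $3$ dimer levels was obtained in Ref.~\cite{Maury} to first order in a phenomenological exchange term, and a pure triplet state in this manifold was noted there.
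The above argument does not require $V_S-V_T$ to be small in any sense.
The coupling constants of Refs.~\cite{Irikura18,Gomez19} are $g_1^{(12)}\propto a_3^{(1,2)}-a_2^{(1,2)}$ and $g_2^{(12)}\propto3a_1^{(1,2)}-5a_2^{(1,2)}+2a_3^{(1,2)}$, with a common prefactor, so that Eq.~(\ref{identity}) gives $g_2^{(12)}/g_1^{(12)}=5$.
The measurements in Ref.~\cite{Gomez19} correspond to $5.0(8)$.

We next determine $\delta$ for $^{87}$Rb.
Only its real part is considered, since the loss coefficient measured in Ref.~\cite{Egorov13} limits the imaginary part to about $0.03a_B$.
Maury {\it et al.} \cite{Maury} measured all 15 sublevels of the least-bound state below the $(1,2)$ threshold.
At zero field, the odd-${\cal F}$ binding energy is $E_b/h=24.985(1)$ MHz.
The ${\cal F}=2$ level is deeper by $3U/8$, where their fitted parameter is $U/h=2.875(5)$ MHz; the rms residual of the fit is $3.7$ kHz.
The next triplet level has $E_b/h=642.219(1)$ MHz.
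For the tail $-C_6/r^6-C_8/r^8$ we take $C_6=4703(9)$ and $C_8=5.79(49)\times10^5$ in atomic units \cite{Kempen}.

Lengths are measured in units of $\beta=(MC_6/\hbar^2)^{1/4}=165.215a_B$, and we write $E_b=\kappa^2\hbar^2/(M\beta^2)$, where $\hbar^2/(M\beta^2)=h\times1.521524$ MHz.
With the $C_6$ term alone, the radial equation is
\begin{equation}
u''+p^2u=0,\qquad p^2=r^{-6}-\kappa^2 .
\label{radial}
\end{equation}
With $x=1/(2r^2)$, the normalization and the phase $\theta$ of a real solution are defined by
\begin{equation}
u\simeq r^{3/2}\cos(x-3\pi/8-\theta)\qquad(r\to0).
\label{phase}
\end{equation}
At zero energy, this solution is
\[
u_0=\frac{\sqrt{\pi r}}{2}\left[(\cos\theta+\sin\theta)J_{1/4}(x)-\sqrt2\sin\theta\,J_{-1/4}(x)\right],
\]
and its large-$r$ form gives the known relation \cite{Gribakin93}
\begin{equation}
a=\bar a(1+\cot\theta),
\label{a}
\end{equation}
where $\bar a=\beta\,\Gamma(3/4)/[2\sqrt2\,\Gamma(5/4)]=78.971a_B$.

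The phase $\theta_6(\kappa)$ of the decaying solution $u_\kappa$ follows from the Neumann series of Gao \cite{Gao98}, which we put in a form suited to the present energies.
By the differential equation and the recurrence relation of the Bessel functions,
\[
\tilde u=\sqrt r\sum_{j=-\infty}^{\infty}(j+i\sigma)d_jJ_{j+i\sigma}(x)
\]
solves Eq.~(\ref{radial}) if $T_jd_j=\Lambda(d_{j+1}+d_{j-1})$, where $\Lambda=\kappa^2/16$ and $T_j=(j+i\sigma)[(j+i\sigma)^2-1/16]$.
For real $\sigma$, the coefficients that decay as $|j|\to\infty$ are $d_0=1$ and, for $j\ge1$,
\begin{equation}
d_j=\frac{\Lambda d_{j-1}}{D_j},\qquad D_j=T_j-\frac{\Lambda^2}{D_{j+1}},
\label{cf}
\end{equation}
with $d_{-j}=(-1)^jd_j^*$.
The remaining equation, at $j=0$, fixes $\sigma$:
\begin{equation}
\sigma(\sigma^2+1/16)=-2\Lambda\,{\rm Im}\,d_1 .
\label{sigma}
\end{equation}
We define
\begin{align}
R&=\prod_{j\ge1}D_j/T_j,\nonumber\\
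G&=\sigma+2\sum_{j\ge1}(-i)^j\,{\rm Im}[(j+i\sigma)d_j],\nonumber\\
\chi&=\arg\frac{\Lambda^{i\sigma}R}{\Gamma(1+i\sigma)\Gamma(\frac34+i\sigma)\Gamma(\frac54+i\sigma)} .
\label{defs}
\end{align}

The growth of $\tilde u$ at large $r$ comes from the terms with large negative $j$.
Writing $w=-j-i\sigma$ and using Eq.~(\ref{cf}) and the reflection formula for $\Gamma$, these terms tend to
\[
ie^{i\chi}\sqrt r\,\frac{(\kappa r/2)^{2w}}{\Gamma(w+\frac34)\Gamma(w+\frac54)}
\]
times a real constant.
Their sum grows as a real multiple of $ie^{i\chi}e^{\kappa r}$, and hence $u_\kappa\propto{\rm Re}(e^{-i\chi}\tilde u)$.
The large-$x$ form of the Bessel functions then gives, as $r\to0$,
\[
u_\kappa\propto r^{3/2}\,{\rm Re}\left[iG\sinh(\pi\sigma/2-i\chi)\,e^{i(x-\pi/4)}\right].
\]
Comparison with Eq.~(\ref{phase}) yields, modulo $\pi$,
\begin{equation}
\theta_6=\frac{3\pi}{8}-\arg G+\arctan\frac{\tan\chi}{\tanh(\pi\sigma/2)} .
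\label{exact}
\end{equation}
These expressions converge rapidly ($|d_5|<10^{-6}$ for both levels), and Table~\ref{tab} lists the intermediate values so that each step can be checked by hand.

\begin{table}[t]
\caption{Evaluation for the least-bound levels. The last row is Eq.~(\ref{a}) with $\theta=\Theta$, before the correction in Eq.~(\ref{deta}). Extra digits are kept because the difference between the columns is required.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & ${\cal F}=1,3$ & ${\cal F}=2$\\ \hline
$E_b/h$ (MHz) & $24.985$ & $26.063125$\\
$\Lambda$ & $1.026314$ & $1.070601$\\
$\sigma$ & $0.871489$ & $0.885696$\\
$D_3$ & $19.965+22.823i$ & $19.739+23.174i$\\
$D_2$ & $3.29517+9.76765i$ & $3.14384+9.90687i$\\
$D_1$ & $-1.37364+1.99493i$ & $-1.44923+2.01205i$\\
$G$ & $0.896126+1.123522i$ & $0.905314+1.155307i$\\
$\arg R$ & $-0.008472$ & $-0.010673$\\
$\chi$ & $0.988147$ & $1.023626$\\
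$\theta_6$ & $1.32664$ & $1.34902$\\
$W$ & $0.8943$ & $0.9206$\\
$\Theta$ & $1.32271$ & $1.34497$\\
$a/a_B$ & $98.975$ & $97.114$
\end{tabular}
\end{ruledtabular}
\end{table}

For deeper levels the WKB series suffices.
It gives $\theta_6+\pi/8$ as the finite part of $-\int p\,(1+\epsilon/2-\epsilon^2/8+\cdots)dr$ over the classically allowed region, where
\[
\epsilon=p^{-3/2}(p^{-1/2})''=\frac{3z^{2/3}(1+14z)}{4s^2(1-z)^3},
\]
$z=\kappa^2r^6$, and $s=\kappa^{2/3}$.
The integrals are beta functions, and
\begin{equation}
\theta_6=0.646777s-\frac\pi8+\frac{0.204485}{s}-\frac{63}{640s^3}+O(s^{-5}).
\label{wkb}
\end{equation}
The leading terms are those of the known quantization function \cite{Raab08}.
For the two levels in Table~\ref{tab}, Eq.~(\ref{wkb}) gives $1.32570$ and $1.34814$.
Their difference agrees with that from Eq.~(\ref{exact}) to $0.3\%$, which is an independent check of the table.

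The $C_8$ term adds $\gamma r^{-8}$ to $p^2$, with $\gamma=C_8/(C_6\beta^2)=4.51\times10^{-3}$.
By the Wronskian identity, it lowers the phase of a solution with given large-$r$ behavior by $\gamma\int r^{-8}u^2dr$ to first order.
The bound and zero-energy solutions must agree at short range.
The angle to be inserted in Eq.~(\ref{a}) is therefore $\theta_6-\gamma W$, with $W=\int_0^\infty r^{-8}(u_\kappa^2-u_0^2)dr$.

To evaluate $W$, note that the square of a solution obeys $(u^2)'''+4p^2(u^2)'+2(p^2)'u^2=0$.
We divide this by $r$, integrate by parts, and subtract the results for $u_\kappa$ and $u_0$.
The boundary terms cancel, leaving
\[
W=\frac{\kappa^2}{4}\int\frac{u_\kappa^2}{r^2}dr-\frac38\int\frac{u_\kappa^2-u_0^2}{r^4}dr .
\]
With the WKB replacement $u_\kappa^2\to(1-\epsilon/2)/(2p)$, the first term is $B(\frac13,\frac12)s^2/48-5/192$, where $B$ is the beta function.
With a large cutoff at $x=x_0$, the remaining integrals are
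\begin{align*}
4\int r^{-4}u_\kappa^2dr&=\ln(2^{5/3}x_0/s)+O(s^{-2}),\\
4\int r^{-4}u_0^2dr&=\ln(16x_0)+\gamma_E-\frac\pi2(\cos2\theta+\sin2\theta),
\end{align*}
where $\gamma_E$ is Euler's constant.
The second line follows from
\begin{align*}
\pi\int_0^{x_0}J_\nu^2\,dx&\simeq\ln2x_0-\psi(\tfrac12+\nu),\\
\frac{\pi}{\cos\pi\nu}\int_0^{x_0}J_\nu J_{-\nu}\,dx&\simeq\ln2x_0-\tfrac12\sum_\pm\psi(\tfrac12\pm\nu),
\end{align*}
with $\psi$ the digamma function.
Thus, up to $O(s^{-2})$,
\begin{align}
W={}&0.087636s^2+\frac{3}{32}\ln s+0.1797\nonumber\\
&-\frac{3\pi}{64}(\cos2\theta_6+\sin2\theta_6).
\label{W}
\end{align}

The rest of the triplet potential matters only where the kinetic energy greatly exceeds $E_b$, so that its contribution can be linearized in the energy.
The full angle is then
\begin{equation}
\Theta(\kappa)=\theta_6-\gamma W+\xi\kappa^2 .
\label{Theta}
\end{equation}
The constant $\xi$ is fixed by the requirement that $\Theta$ differ by $\pi$ between the two measured triplet levels.
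The deeper one has $\kappa^2=422.09$, $\theta_6=4.48598$, and $W=5.368$, which gives $\xi=6.0\times10^{-6}$.
The resulting triplet scattering length, $98.975a_B$, reproduces the value $a_T=98.98(4)a_B$ of the full scattering calculation with the same dispersion coefficients \cite{Kempen}, although this value was not used as an input.
The difference between the two columns of Table~\ref{tab} is $1.861a_B$.

One correction remains.
The ${\cal F}=2$ channel is coupled to the $(1,1)$ and $(2,2)$ channels, and its extra phase $\eta$ relative to the triplet depends weakly on the energy.
Table~\ref{tab} gives $\eta=0.02226$ at the energy of the dimer, whereas the scattering length requires $\eta$ at threshold.
We evaluate the change using the accumulated-phase approximation \cite{Kempen,Verhaar09}.
The hyperfine coupling between singlet and triplet states is neglected inside the exchange region, and the exchange interaction is neglected outside it.

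Let $E$ be the energy measured from the hyperfine centroid.
The three ${\cal F}=2$ channels $\alpha=11,12,22$ have thresholds $E_\alpha=-5A/2$, $-A/2$, and $3A/2$, with $A/h=3417.34$ MHz.
They contain a single singlet multiplet, so that $(P_S)_{\alpha\alpha'}=v_\alpha v_{\alpha'}$.
The projections $\bm s\to-\bm f/4$ for $f=1$ and $\bm s\to\bm f/4$ for $f=2$ give $v_{11}^2=3/16$ and $v_{22}^2=7/16$, and hence $v_{12}^2=3/8$.

The singlet and triplet phases accumulated in the inner region are $\phi_{S}+\tau_{S}E$ and $\phi_{T}+\tau_{T}E$, where $\hbar\tau_{S,T}\ge0$ are the transit times.
Because $P_SH_{\rm hf}P_S=0$, the matrix of inner phases is
\[
(\phi_S+\tau_SE)P_S+P_T[\phi_T+\tau_T(E-H_{\rm hf})]P_T,
\]
where $P_T=1-P_S$.
In the reference problem $V_S=V_T$ it would be $\phi_T+\tau_T(E-H_{\rm hf})$.
The difference is
\begin{equation}
K_{\alpha\alpha'}=v_\alpha v_{\alpha'}\left[\Delta+\tau_SE+\tau_T(E_\alpha+E_{\alpha'}-E)\right],
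\label{K}
\end{equation}
with $\Delta=\phi_S-\phi_T$ modulo $\pi$.
For $^{87}$Rb this matrix is small, and it equals the short-range reaction matrix to leading order.

The singlet scattering length $90.4(2)a_B$ \cite{Kempen} and Eq.~(\ref{a}) give $\Delta=0.104$.
The diagonal elements of $K$ at $E=E_\alpha$ then fix $\tau_S+\tau_T$ in two ways.
From $a_2^{(1,1)}=100.4a_B$ we find $A(\tau_S+\tau_T)=0.078$, and from $a_T-a_2^{(2,2)}=7.7a_B$ \cite{Kempen,Eto} we find $0.073$.
We use $0.075$ and make no assumption about how this sum is divided, allowing $y=A\tau_T$ to range over $0\le y\le0.075$.

The open channel $11$ contributes only an imaginary part to $\eta$ at leading order.
Eliminating the closed channel $22$ gives
\begin{equation}
\eta=K_{12,12}-\rho K_{12,22},\qquad
\rho=\frac{K_{12,22}}{\tan\varphi+K_{22,22}} .
\label{eta}
\end{equation}
Here $\varphi=1.3227+3\pi-\Theta$ is the phase distance to the nearest triplet level of the closed channel, with $\Theta$ evaluated at the binding energy $E_{22}-E$.
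By Eqs.~(\ref{wkb})--(\ref{Theta}), $\varphi\simeq0.533$, and it increases by $\Delta\varphi=0.0133$ between the dimer and the $(1,2)$ threshold.
Equation~(\ref{K}) gives $K_{12,22}=0.405(0.0665+2y)$ and $K_{22,22}=0.4375(0.0665+4y)$.
Differentiating Eq.~(\ref{eta}), we find that $\eta$ increases by
\begin{equation}
\Delta\eta=(\tau_S-\tau_T)E_b(v_{12}-\rho v_{22})^2+\frac{\rho^2\Delta\varphi}{\cos^2\varphi}.
\label{deta}
\end{equation}
The two terms vary in opposite directions with $y$.
Their sum decreases from $2.3\times10^{-4}$ at $y=0$ to $0.8\times10^{-4}$ at $y=0.075$.
Multiplied by $\bar a/\sin^2\theta=83a_B$, it raises $\delta$ by between $0.007a_B$ and $0.019a_B$.

We adopt $0.013(10)a_B$ for this correction.
The uncertainty includes the whole range of $y$, together with an estimated $20\%$ of the largest value for the approximations in Eqs.~(\ref{K}) and (\ref{eta}).
The uncertainty in $U$ and the fit residual of Ref.~\cite{Maury} amount to $4.2$ kHz in the level splitting, or $0.007a_B$ in $\delta$.
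The uncertainty in $C_6$ contributes $0.001a_B$.
The $\gamma$ and $\xi$ terms together change $\delta$ by only $-0.006a_B$, and we assign one third of this to the error in $C_8$ and the omitted higher orders.
Adding these four uncertainties linearly, we obtain
\begin{equation}
a_3^{(1,2)}-a_2^{(1,2)}=a_1^{(1,2)}-a_2^{(1,2)}=1.87(2)\,a_B .
\label{result}
\end{equation}

Equation~(\ref{result}) can be compared with data that were not used to derive it.
The pair $(\ket{1,-1},\ket{2,1})$ has weight $1/2$ in the ${\cal F}=2$ channel, so that its weak-field scattering length is $a_T-\delta/2=98.04(4)a_B$.
The value measured at $3.2$ G is $98.006(16)a_B$, relative to an assumed $a_2^{(1,1)}=100.40a_B$, and the theoretical value quoted with it is $98.13(10)a_B$ \cite{Egorov13}.
Both agree with our result.
Because $a_2^{(1,1)}$ is uncertain by $0.1a_B$, each of them would determine $\delta$ only to about $0.2a_B$.

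Our result also sets an absolute scale for the experiment of Gomez {\it et al.}
By Eq.~(\ref{identity}), their ratio $g_2^{(12)}/g_1^{(1)}=-6.4(6)$ equals $5\delta/(a_2^{(1,1)}-a_0^{(1,1)})$.
Hence $a_2^{(1,1)}-a_0^{(1,1)}=-1.46(14)a_B$.
This agrees with the coupled-channel value \cite{Kempen} and differs from the lattice value \cite{Widera06} by $2.4$ standard deviations.

Finally, we consider a transversely polarized spin-1 BEC mixed with a spin-2 BEC in the state $\ket{2,-2}$, as prepared in Ref.~\cite{Eto}.
We use the weak-field, single-mode Gross-Pitaevskii equation with mean densities $n_1$ and $n_2$, and omit losses and the dipole interaction.
The two spins precess in opposite directions.
The Larmor-averaged contact interaction therefore conserves each magnetization separately, and the spin-2 state is stationary.
The pairs $(\ket{1,m},\ket{2,-2})$ have ${\cal F}=2$ weights $0$, $2/3$, and $1/3$ for $m=-1$, $0$, and $1$.
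By Eq.~(\ref{identity}), the spin-1 sublevels are shifted, up to a constant, by
\begin{equation}
\hbar\omega\left(m^2-\frac m3\right),\qquad\omega=\frac{2\pi\hbar n_2\delta}{M}.
\end{equation}
The ratio of the quadratic to the linear shift is fixed by symmetry.

Let $q$ be the quadratic Zeeman energy, $Q=q+\hbar\omega$, and $c=4\pi\hbar^2n_1(a_2^{(1,1)}-a_0^{(1,1)})/(3M)$.
A rotation about $z$ removes the linear shift, and what remains is the known single-condensate problem \cite{Kronjager05}.
The spinor keeps the form $(\zeta_+/\sqrt2,\zeta_0,\zeta_+/\sqrt2)$, and the Bloch vector $(X,Y,Z)$ of $(\zeta_+,\zeta_0)$ obeys
\[
\hbar\dot X=-QY,\quad\hbar\dot Y=QX-2cXZ,\quad\hbar\dot Z=2cXY,
\]
where $X$ is the transverse spin per atom.
Starting from $(1,0,0)$, we have $Z=c(1-X^2)/Q$ and thus $\hbar^2\dot X^2=(1-X^2)(Q^2-c^2+c^2X^2)$.
In the Larmor frame, therefore,
\begin{equation}
F_x^{(1)}+iF_y^{(1)}=e^{-i\omega t/3}\,{\rm cn}\!\left(Qt/\hbar,\,k\right),
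\label{cn}
\end{equation}
where cn is the Jacobi elliptic function with modulus $k=|c|/Q$.
When $q$ and $c$ are negligible, the first revival is displaced in angle by exactly $2\pi/3$, whatever the density.
This offers a direct test of Eq.~(\ref{identity}).

In Ref.~\cite{Eto}, $3.1\times10^5$ atoms with $n_2:n_1=6:4$ were held at $199.5$ mG in a trap with frequencies $(174,174,30)$ Hz.
The Thomas-Fermi mean density and Eq.~(\ref{result}) give $\omega/(2\pi)=8.6$ Hz, and $q/h\simeq|c|/h\simeq2.9$ Hz for $a_2^{(1,1)}-a_0^{(1,1)}=-1.4a_B$.
The echo pulse inverts both spins and does not affect the amplitude in Eq.~(\ref{cn}).
This amplitude vanishes at $22$ ms and revives at $44$ ms.
The observed minimum, sampled in steps of $10$ ms, is at $20$ ms.

In conclusion, exchange symmetry leaves a single spin-dependent parameter in the contact interaction between spin-1 and spin-2 atoms of $^{87}$Rb.
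From the spectrum of the least-bound dimer, this parameter is $1.87(2)a_B$, an improvement in precision by about an order of magnitude.
It fixes both the dephasing and the rotation of a spin-1 BEC in a spin-2 BEC, and it removes two adjustable constants from models of spinor mixtures and comagnetometers.
Conversely, the rephasing dynamics can now serve as a measure of the condensate density.

\end{document}
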